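\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rng}{\mathsf{rg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quasi-Polynomial Covers of Polynomials\\ via a Direct Reduction to the Linear Case}
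\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the covering theorem of Bernasconi, Castiglioni, Celli, and Farina. For $m$ polynomials of degree $d$ and a polytope $\cH\subset\R^n_{\ge0}$, the theorem constructs $n^{O(\rho(d)R^2\log(mn)/\eps^2)}$ points of $\cH$ that attain every joint value of the polynomials on $\cH$ up to error $\eps$. Here $R$ bounds their ranges on the $\ell_1$-ball enclosing $\cH$, and $\rho(d)$ depends only on the degree. We reduce the theorem to its classical linear case by one application of the mean value theorem, with no Bernstein approximation and no recursion on the degree. A variant of the argument gives $\rho(d)=O(d^8)$. This establishes, for all polynomials, the polynomial dependence on the degree that those authors conjectured in the multilinear case.
\end{abstract}

\tableofcontents

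\section{Introduction}

We show that covering the joint values of fixed-degree polynomials over a polytope reduces, in one step, to covering the values of linear functions.

More precisely, take a polytope $\cH\subset\R^n_{\ge0}$ and a family $\cF$ of $m$ polynomials. An $\eps$-Cover is a set $\cX\subseteq\cH$ in which each point of $\cH$ has a representative that matches its value under every $f\in\cF$ to within $\eps$. Bernasconi, Castiglioni, Celli, and Farina~\cite{BCCF26} proved that such a set can be computed in quasi-polynomial time when the degree is constant and the polynomials have constant range on the $\ell_1$-ball enclosing $\cH$. They derived approximation schemes for dense CSPs, free games, polynomial variational inequalities, and densest subhypergraphs.

Their proof, which is the only one we know of, has three stages.
\begin{enumerate}
\item[(i)] It covers polynomials on the whole simplex. This combines two imported estimates, on Bernstein coefficients and on the error of Bernstein approximation, with an $\ell_1$-Lipschitz bound and McDiarmid's inequality.
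\item[(ii)] It expands each polynomial into a tree of lower-degree polynomials, bounds their ranges, and covers them all. It then linearizes every node at each point of that cover, and controls the resulting linear programs by induction on the degree.
\item[(iii)] It embeds a general polytope in a simplex of one more dimension.
\end{enumerate}
We replace these stages by the linear case and one short lemma. The only facts we use are Hoeffding's inequality, the mean value theorem, the equivalence of norms in finite dimension, and polynomial-time linear programming.

\subsection{Technical Overview}

Scale $\cH$ into the unit $\ell_1$-ball. The gradient of $f$ is a polynomial with vector coefficients, and we stack these vectors, for all $f\in\cF$, as the rows of a matrix $M$. The mean value theorem gives
\[
|f(x)-f(y)|\le d\,\|M(x-y)\|_\infty ,
\]
so it suffices to cover the \emph{linear} map $x\mapsto Mx$. This matrix has at most $m(n+1)^{d-1}$ rows. Its entries are bounded independently of $n$, because a monomial involves at most $d$ variables. The usual sampling argument for linear maps therefore finishes the proof.

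\begin{theorem}[Informal; full version in Theorem~\ref{thm:main}]
If $m$ polynomials have constant degree and constant range on the $\ell_1$-ball enclosing a polytope $\cH\subset\R^n_{\ge0}$, then solving $n^{O(\log(mn)/\eps^2)}$ linear programs produces an $\eps$-Cover over $\cH$.
\end{theorem}

The proof is complete at the end of Section~\ref{sec:main}. Section~\ref{sec:degree} contains a separate strengthening. The exponent in~\cite{BCCF26} grows at least exponentially with $d$, and its authors conjecture that polynomial growth is possible for multilinear polynomials~\cite[Section~7]{BCCF26}. We obtain this without multilinearity, by filling the matrix with \emph{values} of the gradient on a coarse grid in place of its coefficients.

\begin{theorem}[Informal; full version in Theorem~\ref{thm:degree}]
For polynomials of constant range and arbitrary degree $d$, it suffices to solve $n^{O(d^8\log(mn)/\eps^2)}$ linear programs.
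\end{theorem}

\subsection{Related Work}

The linear case (Lemma~\ref{lem:linear}) is not new, and we prove it for completeness. Its sampling step is Maurey's empirical method~\cite{Pis81}, which appears in game theory in the work of Alth\"ofer~\cite{Alt94}, Lipton and Young~\cite{LY94}, and Lipton, Markakis, and Mehta~\cite{LMM03}. Solving one convex program per net point is the approach of Alon et al.~\cite{ALSV13,ALS14} and Barman~\cite{Bar18} to quadratic optimization, and of Brand\~ao and Harrow~\cite{BH15} to operator norms. For $d=2$, our algorithm is essentially theirs. The linear case is also the warm-up in~\cite{BCCF26}.

In higher degree, recursive decomposition followed by linear programming goes back to Arora, Karger, and Karpinski~\cite{AKK95}. Deligkas et al.~\cite{DFMS22} prove a sampling theorem for polynomials with bounded coefficients over a domain given by its vertices. For homogeneous polynomials, the rows of our matrix are multiples of the leaves of the trees in~\cite{BCCF26}. In those terms, our observation is that the leaves already control the root, so the internal nodes need to be neither covered nor constrained. The first part of Lemma~\ref{lem:reduction} is a form of the familiar telescoping estimate for multilinear maps. The second is a qualitative counterpart of the coefficient bound of de Klerk, Laurent, and Parrilo~\cite{dKLP06}.

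Section~\ref{sec:degree} borrows standard ideas from approximation theory: Markov's inequality along chords of a convex body~\cite{Wil74}, and its use in constructing norming sets~\cite{CL08}. Norming sets with dimension-free constants are studied on product domains in~\cite{BKSVZ23}. We analyze the grid by multinomial sampling, as de Klerk, Laurent, and Sun do~\cite{dKLS15}, and bound the bias by Lindeberg's replacement method.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\Delta_n$ be the probability simplex, and let
\[
\cB=\cB^n=\{x\in\R^n_{\ge0}:\|x\|_1\le1\}=\operatorname{conv}(0,e_1,\dots,e_n).
\]
For a multi-index $\alpha$, write $x^\alpha=\prod_i x_i^{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$. For a compact set $S$, put $\rng_S(f)=\max_S f-\min_S f$ and $\rng_S(\cF)=\max_{f\in\cF}\rng_S(f)$. The \emph{enclosing ball} of a nonempty compact set $\cH\subset\R^n_{\ge0}$ is $s\cB$, where $s=\max_{x\in\cH}\|x\|_1$.

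\begin{definition}[$\eps$-Cover~\cite{BCCF26}]
A set $\cX\subseteq\cH$ is an \emph{$\eps$-Cover of $\cF$ over $\cH$} if each $x\in\cH$ admits a $y\in\cX$ with $\max_{f\in\cF}|f(x)-f(y)|\le\eps$.
\end{definition}

\paragraph{Conventions.}
Inputs are rational, and running times omit a factor polynomial in the bit length of the input numbers. We take $n\ge2$. We also take $0<\eps\le R$, where $R$ is the range in the statement at hand; for larger $\eps$, any single point of $\cH$ is a cover. The algorithms do not need to know $R$.

\paragraph{Grids and sampling.}
Let $\cG_N\subset\cB$ be the set of averages of $N$ vertices of $\cB$, with repetition allowed. Thus $|\cG_N|\le(n+1)^N$. Given $x\in\cB$, let $X_1,\dots,X_N$ be independent, each equal to $e_i$ with probability $x_i$ and to $0$ with probability $1-\|x\|_1$. Each $X_j$ has mean $x$. We call their average $Z\in\cG_N$ an \emph{$N$-sample of $x$}.

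Hoeffding's inequality~\cite{Hoe63} states that an average of $N$ independent random variables with values in $[-K,K]$ deviates from its mean by $t>0$ or more with probability at most $2\exp(-Nt^2/(2K^2))$.

\section{Quasi-Polynomial Covers: Family of Polynomials over a Polytope}\label{sec:main}

We prove the main theorem of~\cite{BCCF26} directly in its general form.

\begin{theorem}[{\cite[Theorem~5.1]{BCCF26}}]\label{thm:main}
Let $\cH\subset\R^n_{\ge0}$ be a nonempty polytope given by $k$ inequalities. Let $\cF$ consist of $m$ polynomials of degree at most $d$, and let $R$ be the range of $\cF$ on the enclosing ball of $\cH$. Then an $\eps$-Cover of $\cF$ over $\cH$ of size $n^{O(\rho(d)R^2\log(mn)/\eps^2)}$ can be computed deterministically in time $\poly(k)\cdot n^{O(\rho(d)R^2\log(mn)/\eps^2)}$, where $\rho(d)$ depends only on $d$.
\end{theorem}

The version for subsets of the simplex follows by a substitution.

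\begin{corollary}[{\cite[Theorem~4.1]{BCCF26}}]\label{cor:simplex}
If $\cH\subseteq\Delta_n$, the same conclusion holds with $R=\rng_{\Delta_n}(\cF)$.
\end{corollary}

\begin{proof}
Replace each $f$ by $\tilde f(x)=f(x_1,\dots,x_{n-1},1-x_1-\dots-x_{n-1})$. This polynomial has degree at most $d$, agrees with $f$ on $\Delta_n$, and satisfies $\tilde f(\cB)=f(\Delta_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Compute $s=\max_{x\in\cH}\sum_i x_i$ by linear programming; it is positive since $R>0$. After replacing $\cH$ by $\cH/s$ and each $f(x)$ by $f(sx)$, we may assume that
\begin{equation}\label{eq:normal}
\cH\subseteq\cB\qquad\text{and}\qquad \rng_\cB(\cF)=R.
\end{equation}

\subsubsection{Warm Up: Linear Maps}

To cover a linear map, we move each grid point to a nearest feasible point.

\begin{lemma}\label{lem:linear}
Let $K,\delta>0$, let $M\in[-K,K]^{r\times n}$, and set $N=\lceil 8K^2\ln(4r)/\delta^2\rceil$. For each $z\in\cG_N$, choose
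\begin{equation}\label{eq:lp}
\pi(z)\in\operatorname*{arg\,min}_{y\in\cH}\|M(y-z)\|_\infty .
\end{equation}
Then for every $x\in\cH$ there is a $z\in\cG_N$ with $\|M(x-\pi(z))\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
Let $Z$ be an $N$-sample of $x$. Each coordinate of $MZ$ is an average of $N$ independent variables in $[-K,K]$, and $\E[MZ]=Mx$. By Hoeffding's inequality and a union bound,
\[
\Pr\bigl(\|M(x-Z)\|_\infty\ge\delta/2\bigr)\le 2r\exp\bigl(-N\delta^2/(8K^2)\bigr)\le 1/2 .
\]
So some $z\in\cG_N$ has $\|M(x-z)\|_\infty\le\delta/2$. Since $x$ is feasible in~\eqref{eq:lp}, also $\|M(\pi(z)-z)\|_\infty\le\delta/2$. The triangle inequality gives the claim.
\end{proof}

\subsubsection{The Case of Arbitrary Degree}

Expand the gradient of each $f\in\cF$ in monomials:
\begin{equation}\label{eq:grad}
\nabla f(x)=\sum_{|\alpha|<d}x^\alpha\,a_{f,\alpha},\qquad a_{f,\alpha}\in\R^n .
\end{equation}
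Let $M$ be the matrix whose rows are all the vectors $a_{f,\alpha}$. It has $r\le m(n+1)^{d-1}$ rows.

\begin{lemma}\label{lem:reduction}
The matrix $M$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] $|f(x)-f(y)|\le d\,\|M(x-y)\|_\infty$ for all $f\in\cF$ and $x,y\in\cB$.
\item[\textup{(b)}] Its entries have absolute value at most $C_dR$, where $C_d$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the mean value theorem, there is a point $\xi\in\cB$ on the segment from $x$ to $y$ such that
\[
f(x)-f(y)=\nabla f(\xi)^\top(x-y)=\sum_{|\alpha|<d}\xi^\alpha\,a_{f,\alpha}^\top(x-y).
\]
The weights $\xi^\alpha$ are nonnegative, and their sum is at most $\sum_{j=0}^{d-1}(\xi_1+\dots+\xi_n)^j\le d$.

(b) The $i$-th entry of $a_{f,\alpha}$ is $(\alpha_i+1)c$, where $c$ is the coefficient of $x^{\alpha+e_i}$ in $f$ and $\alpha_i+1\le d$. This monomial involves $j\le d$ variables. Setting all other variables to zero in $f-f(0)$ leaves a polynomial $g$ in $j$ variables that still has $c$ as a coefficient and satisfies $|g|\le R$ on $\cB^j$.

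Consider the finite-dimensional space of polynomials of degree at most $d$ in $j$ variables. The largest absolute coefficient is a norm on it. So is the maximum absolute value on $\cB^j$, because $\cB^j$ has nonempty interior. These norms are equivalent, so $|c|\le C_{j,d}R$ for a constant depending only on $j$ and $d$. Take $C_d=d\max_{j\le d}C_{j,d}$.
\end{proof}

\begin{algorithm}[ht]
\caption{An $\eps$-Cover of $\cF$ over a polytope $\cH\subseteq\cB$}\label{alg:cover}
\begin{algorithmic}[1]
\State Form $M$ from~\eqref{eq:grad}; let $r$ be its number of rows and $K$ its largest absolute entry
\State Set $N=\lceil 8d^2K^2\ln(4r)/\eps^2\rceil$
\State \Return $\cX=\{\pi(z):z\in\cG_N\}$, with $\pi(z)$ as in~\eqref{eq:lp}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:cover}, noting that $K>0$ because $R>0$. By Lemma~\ref{lem:linear} with $\delta=\eps/d$, each $x\in\cH$ has a $y\in\cX$ with $\|M(x-y)\|_\infty\le\eps/d$. By Lemma~\ref{lem:reduction}(a), $\cX$ is an $\eps$-Cover.

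Lemma~\ref{lem:reduction}(b) and $\ln(4r)=O(d\log(mn))$ give $N=O(\rho(d)R^2\log(mn)/\eps^2)$ for $\rho(d)=d^3\max(1,C_d)^2$. The size bound follows from $|\cX|\le(n+1)^N$. Each $\pi(z)$ is found by a linear program with $n+1$ variables and $k+2r$ constraints, so the total time is $\poly(k,n,r)\cdot n^{O(N)}$. Since $\eps\le R$, the factor $\poly(n,r)$ is absorbed in the stated bound.
\end{proof}

\begin{remark}[Convex sets]
The polyhedral structure is used only to compute $s$ and to solve~\eqref{eq:lp}. An additive error of $\delta$ in~\eqref{eq:lp} merely changes $\delta$ to $2\delta$ in the conclusion of Lemma~\ref{lem:linear}. Hence the theorem extends to compact convex sets with an efficient linear optimization oracle. Indeed, \eqref{eq:lp} is a zero-sum game between $y\in\cH$ and the $2r$ rows of $\pm M$, with payoffs in $[-2K,2K]$. Multiplicative weights~\cite{FS99} finds a $\delta$-optimal $y$ as the average of $O(1+K^2\log(2r)/\delta^2)$ best responses. Each is one oracle call, and their average lies in $\cH$.
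\end{remark}

\section{Polynomial Dependence on the Degree}\label{sec:degree}

The constant $C_d$ must be exponential in $d$, as Chebyshev polynomials show. The values of the gradient, however, are only $O(d^2R)$. Using them as rows gives the following improvement.

\begin{theorem}\label{thm:degree}
Theorem~\ref{thm:main} and Corollary~\ref{cor:simplex} hold with $\rho(d)=d^8$ and absolute implied constants.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:degree}}

Write $\|p\|_S=\max_S|p|$ and $D_wp=w^\top\nabla p$. We use Markov's inequality~\cite[Section~5.1]{BE95}: a real univariate polynomial $q$ of degree at most $d$ satisfies $\|q'\|_{[0,1]}\le2d^2\|q\|_{[0,1]}$.

\begin{lemma}\label{lem:markov}
If $p$ has degree at most $d$ and $u,v\in\cB$, then
\[
\|D_{u-v}\,p\|_\cB\le 2d^2\,\rng_\cB(p)\qquad\text{and}\qquad\|D^2_{u-v}\,p\|_\cB\le 8d^4\,\rng_\cB(p).
\]
\end{lemma}

\begin{proof}
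Subtract a constant so that $\|p\|_\cB=\rng_\cB(p)/2$, and fix $\xi\in\cB$. Markov's inequality for $q(t)=p(\xi+t(u-\xi))$, at $t=0$, gives $|\nabla p(\xi)^\top(u-\xi)|\le d^2\rng_\cB(p)$. The same holds for $v$, and subtracting proves the first bound. For the second, apply the first to $D_{u-v}\,p$, whose range is at most $4d^2\rng_\cB(p)$.
\end{proof}

The entries of $M$ are $\partial^{\alpha+e_i}f(0)/\alpha!$, so iterating the first bound with $u=e_i$ and $v=0$ also gives the explicit value $C_d=(4d^2)^d$ in Lemma~\ref{lem:reduction}. We next show that a grid whose denominator is independent of $n$ determines $\|p\|_\cB$ up to a factor of two.

\begin{lemma}\label{lem:norming}
If $p$ has degree at most $d$ and $Z$ is an $L$-sample of $x\in\cB$, then
\[
|\E[p(Z)]-p(x)|\le 4d^4\,\rng_\cB(p)/L .
\]
In particular, $\|p\|_\cB\le2\|p\|_{\cG_L}$ for $L=16d^4$.
\end{lemma}

\begin{proof}
Put $W_j=(X_1+\dots+X_j+(L-j)x)/L\in\cB$. Then $W_0=x$, $W_L=Z$, and $W_j-W_{j-1}=(X_j-x)/L$. Taylor's theorem and Lemma~\ref{lem:markov} give
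\[
\Bigl|p(W_j)-p(W_{j-1})-\frac1L\nabla p(W_{j-1})^\top(X_j-x)\Bigr|
\le\frac{\|D^2_{X_j-x}\,p\|_\cB}{2L^2}\le\frac{4d^4\,\rng_\cB(p)}{L^2}.
\]
The gradient term has mean zero, since $X_j$ has mean $x$ and is independent of $W_{j-1}$. Taking expectations and summing over $j$ proves the first claim. For the second, let $x$ maximize $|p|$ on $\cB$. Then
\[
\|p\|_\cB\le|\E[p(Z)]|+\rng_\cB(p)/4\le\|p\|_{\cG_L}+\|p\|_\cB/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Assume~\eqref{eq:normal} and set $L=16d^4$. Let $M'$ have a row $\nabla f(\xi)$ for each $f\in\cF$ and $\xi\in\cG_L$. There are $r\le m(n+1)^L$ rows. By Lemma~\ref{lem:markov} with $u=e_i$ and $v=0$, the largest absolute entry $K$ is at most $2d^2R$. For $x,y\in\cB$, the mean value theorem and Lemma~\ref{lem:norming} give
\[
|f(x)-f(y)|\le\|D_{x-y}f\|_\cB\le2\|D_{x-y}f\|_{\cG_L}\le2\|M'(x-y)\|_\infty .
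\]
Hence Lemma~\ref{lem:linear}, applied to $M'$ with $\delta=\eps/2$, produces an $\eps$-Cover of size at most $(n+1)^N$, where
\[
N\le\bigl\lceil128\,d^4R^2\ln(4r)/\eps^2\bigr\rceil=O\bigl(d^8R^2\log(mn)/\eps^2\bigr).
\]
Building $M'$ and solving any one of the linear programs take time $\poly(k,m)\cdot n^{O(d^4)}$, so the time bound follows. The proof of Corollary~\ref{cor:simplex} is unchanged.
\end{proof}

\begin{remark}[The whole simplex]
For $\cH=\Delta_n$, the intermediate result \cite[Theorem~3.5]{BCCF26} has no $\log n$ in the exponent. Its concentration argument also becomes polynomial in $d$ with the estimates above. Substitute as in Corollary~\ref{cor:simplex}, and let $Z$ be an $N$-sample of $x\in\Delta_n$ with $N=\lceil8d^4R^2\ln(4m)/\eps^2\rceil$. Lemma~\ref{lem:norming} gives $|\E[f(Z)]-f(x)|\le\eps/2$. By Lemma~\ref{lem:markov}, changing one $X_j$ changes $f(Z)$ by at most $c=2d^2R/N$. Under this condition, McDiarmid's inequality~\cite{McD89} gives $\Pr(|f(Z)-\E[f(Z)]|\ge t)\le2\exp(-2t^2/(Nc^2))$, which is at most $1/(2m)$ for $t=\eps/2$. By a union bound, $\cG_N\cap\Delta_n$ is an $\eps$-Cover over $\Delta_n$.
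\end{remark}

\section{Open Problems}

There is little room left in the dependence on $n$ and $\eps$. Covers yield approximation schemes for free games~\cite{BCCF26}, and for these Golowich~\cite{Gol26} shows that the exponent $\log(n)/\eps^2$ is essentially optimal for slowly vanishing $\eps$, assuming the Exponential Time Hypothesis.

We do not know the right power of $d$. In Theorem~\ref{thm:degree}, one factor $d^4$ comes from the squared entries of $M'$, and the other from the logarithm of its number of rows. A norming set for $\cB$ with $n^{o(d^4)}$ points and an absolute norming constant would improve the second factor.

\begin{thebibliography}{BKSVZ23}

\bibitem[AKK95]{AKK95}
S.~Arora, D.~Karger, and M.~Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. In \emph{STOC}, 1995.

\bibitem[ALS14]{ALS14}
N.~Alon, T.~Lee, and A.~Shraibman. The cover number of a matrix and its algorithmic applications. In \emph{APPROX/RANDOM}, pages 34--47, 2014.

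\bibitem[ALSV13]{ALSV13}
N.~Alon, T.~Lee, A.~Shraibman, and S.~Vempala. The approximate rank of a matrix and its algorithmic applications. In \emph{STOC}, 2013.

\bibitem[Alt94]{Alt94}
I.~Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.}, 199:339--355, 1994.

\bibitem[Bar18]{Bar18}
S.~Barman. Approximating Nash equilibria and dense subgraphs via an approximate version of Carath\'eodory's theorem. \emph{SIAM J. Comput.}, 47(3), 2018. arXiv:1406.2296.

\bibitem[BCCF26]{BCCF26}
M.~Bernasconi, M.~Castiglioni, A.~Celli, and G.~Farina. A unifying framework for quasi-polynomial optimization of fixed-degree polynomials. arXiv:2607.25693, 2026.

\bibitem[BE95]{BE95}
P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem[BH15]{BH15}
F.~G.~S.~L. Brand\~ao and A.~W. Harrow. Estimating operator norms using covering nets. arXiv:1509.05065, 2015.

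\bibitem[BKSVZ23]{BKSVZ23}
L.~Becker, O.~Klein, J.~Slote, A.~Volberg, and H.~Zhang. Dimension-free discretizations of the uniform norm by small product sets. arXiv:2310.07926, 2023.

\bibitem[CL08]{CL08}
J.-P. Calvi and N.~Levenberg. Uniform approximation by discrete least squares polynomials. \emph{J. Approx. Theory}, 152:82--100, 2008.

\bibitem[DFMS22]{DFMS22}
A.~Deligkas, J.~Fearnley, T.~Melissourgos, and P.~G. Spirakis. Approximating the existential theory of the reals. \emph{J. Comput. Syst. Sci.}, 125, 2022. arXiv:1810.01393.

\bibitem[dKLP06]{dKLP06}
E.~de~Klerk, M.~Laurent, and P.~A. Parrilo. A PTAS for the minimization of polynomials of fixed degree over the simplex. \emph{Theoret. Comput. Sci.}, 361:210--225, 2006.

\bibitem[dKLS15]{dKLS15}
E.~de~Klerk, M.~Laurent, and Z.~Sun. An alternative proof of a PTAS for fixed-degree polynomial optimization over the simplex. \emph{Math. Program.}, 151:433--457, 2015.

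\bibitem[FS99]{FS99}
Y.~Freund and R.~E. Schapire. Adaptive game playing using multiplicative weights. \emph{Games Econom. Behav.}, 29:79--103, 1999.

\bibitem[Gol26]{Gol26}
N.~Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[LMM03]{LMM03}
R.~J. Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple strategies. In \emph{EC}, 2003.

\bibitem[LY94]{LY94}
R.~J. Lipton and N.~E. Young. Simple strategies for large zero-sum games with applications to complexity theory. In \emph{STOC}, 1994.

\bibitem[McD89]{McD89}
C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[Pis81]{Pis81}
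G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem[Wil74]{Wil74}
D.~R. Wilhelmsen. A Markov inequality in several dimensions. \emph{J. Approx. Theory}, 11:216--220, 1974.

\end{thebibliography}

\end{document}
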